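\documentclass[10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\phi}
\newcommand{\po}{\phi^\circ}
\newcommand{\pso}{\psi^\circ}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\pa}{\partial}
\newcommand{\Kto}{\stackrel{\mathcal K}{\longrightarrow}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Int}{Int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Crystalline flows with arbitrary mobility]{A short proof of existence and uniqueness for crystalline mean curvature flows with arbitrary mobility}
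\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chambolle, Morini, Novaga and Ponsiglione proved that the anisotropic, possibly crystalline, mean curvature flow with forcing and arbitrary convex mobility has a unique level set solution, which is the limit of the Almgren--Taylor--Wang scheme. We give a short proof of their theorem in its full generality. It rests on one observation: once a small Wulff shape is added to the evolving set, the distributional formulation of the flow applies to every mobility. The quantitative stability analysis with respect to the mobility, which is the hard part of the known proofs, is then unnecessary. Convergence of the scheme and stability with respect to all the data follow from a single compactness argument.

\smallskip\noindent 2020 Mathematics Subject Classification: 53E10, 49Q20, 35D30.
\end{abstract}

\maketitle
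\tableofcontents

\section{Introduction}

The subject of this paper is the motion of sets $t\mapsto E(t)\subset\R^N$ according to the formal law
\begin{equation}\label{law}
V=-\psi(\nu)\,(\kappa_\p+g).
\end{equation}
Here $\nu$ and $V$ are the outer normal and the normal velocity of $\pa E(t)$. The \emph{surface tension} $\p$ and the \emph{mobility} $\psi$ are arbitrary norms, and the \emph{forcing term} $g(x,t)$ is bounded and Lipschitz in $x$. The curvature $\kappa_\p$ is the divergence of a field $z\in\pa\p(\nu)$. When $\p$ is not differentiable, and especially in the \emph{crystalline} case where its unit ball is a polytope, the normal does not determine $z$ and the curvature is nonlocal \cite{Taylor}.

For smooth $\p$ there are two classical ways of continuing the motion through singularities. One is the level set method \cite{ES,CGG}. The other is the minimizing movements scheme of Almgren, Taylor and Wang \cite{ATW} and of Luckhaus and Sturzenhecker \cite{LS} (the ATW scheme), whose limits are called \emph{flat flows}. The viscosity theory of the level set equation was carried over to crystalline curves by Giga and Giga \cite{GG}, and to purely crystalline surface tensions in any dimension by Giga and Po\v z\'ar \cite{GP18,GP20}. Chambolle, Morini and Ponsiglione \cite{CMP} treated all norms $\p$, with $\psi=\p$ and $g=0$, by means of a distributional inequality for the distance function from $E(t)$.

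The general case of \eqref{law}, including the uniqueness of flat flows up to fattening, is due to Chambolle, Morini, Novaga and Ponsiglione \cite{CMNP}. Their proof has two stages. The method of \cite{CMP} needs an upper bound on the curvature of the level sets of the $\pso$-distance, and this bound is available when $\psi$ is \emph{$\p$-regular}, that is, when the Wulff shape of $\psi$ is a union of Wulff shapes of $\p$ of a fixed radius. The first stage handles such mobilities. In the second stage a general mobility is approximated by $\p$-regular ones. The curvature bound is lost in this limit, so convergence is obtained from quantitative estimates on the dependence of the scheme on $\psi$. These rely on density estimates, barriers and a covering lemma. A later proof by the same authors \cite{CMNP2} derives the estimates from the viscosity theory for smooth norms. It also has two stages, and it does not cover flat flows. Recent work still either assumes $\p$-regularity \cite{ACM} or reaches general mobilities by approximating the norms \cite{ADMS}.

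We show that the second stage can be dispensed with. Let $W$ be the Wulff shape of $\p$, fix $a>0$, and replace $E(t)$ by
\[
E(t)+aW .
\]
This set can be viewed in two ways. It is a union of Wulff shapes of radius $a$, and so is every sublevel set of the distance from it. Hence the missing curvature bound holds, with constant of order $1/a$, \emph{whatever the mobility}. It is also a union of translates of $E(t)$. Hence it satisfies the same differential inequality as $E(t)$, with $g$ changed by $O(a)$. The large constant $1/a$ does not appear in the conclusion of the comparison principle, where only the error $O(a)$ matters. Two fronts that start at positive distance leave room for a fixed $a>0$, and so they never meet.

In Theorems~\ref{th:main} and~\ref{th:prop} we obtain the following, in any dimension and for any uniformly continuous initial function.
\begin{itemize}
\item[(i)] (Existence and uniqueness): There is exactly one solution via approximation in the sense of \cite{CMNP}. For $\p$-regular mobilities it is the unique distributional solution. For all mobilities it has a direct characterization by thickened level sets.
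\item[(ii)] (Convergence of the ATW scheme): The level set scheme converges to this solution, uniformly on $\R^N\times[0,T]$.
\item[(iii)] (Stability): The solution depends continuously on $\psi$ and $\p$, in the same topology.
\item[(iv)] (Geometric properties): Comparison and geometricity hold. All but countably many levels do not fatten, and these generate a unique flat flow.
\end{itemize}
This contains the main results of \cite{CMNP}, namely Theorems~5.7 and~5.9, as well as Theorem~4.7(i)--(ii), which their statement presupposes, and Proposition~5.12. (Numbers refer to the arXiv version of February 2017.) Apart from textbook analysis, the only fact we quote is the solvability of the elliptic problem that defines the scheme.

Much of the framework is borrowed. The notion of superflow, the truncation and energy argument for comparison, and the identification of the limit field $z$ come from \cite{CMP,CMNP}. We prove what we need of them, in a form that requires neither a preliminary continuity estimate in time nor the chain rule in $BV$. The vector field in our barrier is that of \cite{CaCha,CMP}. Translations, and Wulff shapes placed between two fronts, are used in \cite[Lemmas~5.2 and~5.3]{CMNP} to compare different forcing terms and mobilities. Thickening is a geometric version of the inf-convolution familiar from viscosity solutions \cite{CIL}, and deducing convergence from comparison without equicontinuity follows Barles and Souganidis \cite{BS}. The new point, to our knowledge, is that the distributional formulation applies to the thickened flow, with no condition on $\psi$.

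The paper is arranged as follows. Section~\ref{sec:dist} contains the definitions and the comparison principle. In Section~\ref{sec:mm} we describe the scheme and prove two one-step estimates for its thickenings. In Section~\ref{sec:flow} we pass to the limit and prove the main results.

\section{A distributional formulation for arbitrary mobilities}\label{sec:dist}

\subsection{Preliminaries}
The polar of a norm $\eta$ is $\eta^\circ(\xi):=\sup_{\eta(p)\le1}p\cdot\xi$, and $W^\eta:=\{\eta^\circ\le1\}$. We write $W:=W^\p$ and $C_0:=2\max_{\xi\in W}|\xi|$. A \emph{Wulff shape of radius $r$} is a translate of $rW$. We have $\xi\in\pa\p(p)$ if and only if $\xi\in W$ and $\xi\cdot p=\p(p)$. As $W=-W$, it follows that
\begin{equation}\label{mono}
(\xi_1-\xi_2)\cdot(p_1-p_2)\ge0\quad\text{and}\quad(\xi_1+\xi_2)\cdot(p_1+p_2)\ge0\qquad\text{if }\xi_i\in\pa\p(p_i).
\end{equation}
The mobility $\psi$ is \emph{$\p$-regular} if, for some $\e_0>0$, every point of $\pa W^\psi$ belongs to a Wulff shape of radius $\e_0$ contained in $W^\psi$. For instance $\psi+\e\p$ is $\p$-regular for any norm $\psi$ and any $\e>0$, because $W^{\psi+\e\p}=W^\psi+\e W$.

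Distances in $\R^N$ are always measured with $\pso$, and the distance from $\emptyset$ is $+\infty$. The signed distance $\sd_A:=\dist(\cdot,A)-\dist(\cdot,A^c)$ is nonincreasing in $A$ and satisfies $\sd_{A^c}=-\sd_A$. It is $1$-Lipschitz for $\pso$ if $A\ne\emptyset,\R^N$.

We write $A_n\Kto A$ for Kuratowski convergence of arbitrary sets $A_n$ to a closed set $A$. This means that $A$ contains all limits of points $x_{n_j}\in A_{n_j}$ along subsequences, and that every point of $A$ is a limit of points $x_n\in A_n$. It is equivalent to pointwise convergence of the distance functions in $[0,+\infty]$. Every sequence of sets has a convergent subsequence. For $E\subset\R^N\times[0,+\infty)$ we set $E(t):=\{x:(x,t)\in E\}$. The operators $\nabla$ and $\Div$ act on $x$ only.

A forcing term $g\in L^\infty(\R^N\times(0,+\infty))$ is \emph{admissible} if $g(\cdot,t)$ is Lipschitz, uniformly for a.e.\ $t$. We then fix a constant $L$ such that
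\begin{equation}\label{L}
\pso\le L\po,\qquad |g|\le L,\qquad |g(x,t)-g(y,t)|\le L\min\{\po(x-y),\pso(x-y)\}
\end{equation}
for a.e.\ $t$. We write $(\p_n,\psi_n,g_n)\to(\p,\psi,g)$ if the norms converge pointwise, $g_n\to g$ weakly-$*$ in $L^\infty$, and all the triples satisfy \eqref{L} with the same $L$. The norms and their polars then converge locally uniformly.

\subsection{Superflows and relaxed superflows}
The first definition is \cite[Definition~2.2]{CMNP}, with initial datum $E(0)$.

\begin{definition}\label{def:super}
Let $E\subset\R^N\times[0,+\infty)$ be closed, and set $d(x,t):=\dist(x,E(t))$ and $T^*:=\inf\{t:E(t)=\emptyset\}$. We call $E$ a \emph{superflow for $g$}, with constant $M>0$, if:
\begin{itemize}
\item[(a)] $E(s)\Kto E(t)$ as $s\nearrow t$, for every $t>0$;
\item[(b)] $E(t)=\emptyset$ implies $E(s)=\emptyset$ for all $s>t$;
\item[(c)] there is a measurable field $z$ on $\R^N\times(0,T^*)$, with $z\in\pa\p(\nabla d)$ a.e., such that
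\begin{equation}\label{super}
\pa_td\ge\Div z+g-Md
\end{equation}
in the sense of distributions in $(\R^N\times(0,T^*))\setminus E$, and for each $\de>0$ the distribution $\Div z$ is bounded above by a constant in $\{d>\de\}\cap(\R^N\times(0,T^*))$.
\end{itemize}
\end{definition}

Since $E$ is closed, $d$ is lower semicontinuous and the sets $\{d>\de\}$ are open. The last condition is therefore equivalent to the one in \cite{CMNP}, where $\Div z$ is required to be a Radon measure outside $E$ with positive part in $L^\infty(\{d\ge\de\})$ for all $\de\in(0,1)$. By (a), $d(\cdot,s)\to d(\cdot,t)$ locally uniformly as $s\nearrow t<T^*$.

\begin{definition}\label{def:relaxed}
A closed set $E\subset\R^N\times[0,+\infty)$ is a \emph{relaxed superflow for $g$} if there is $M>0$ such that, for every $a>0$, the thickening
\[
E^{(a)}:=\{(x,t):x\in E(t)+aW\}
\]
is a superflow for $g-Ma$ with constant $M$.
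\end{definition}

In both definitions $M$ may be replaced by any larger constant.

\begin{definition}\label{def:ls}
Let $u^0$ be uniformly continuous on $\R^N$, and let $u$ be continuous on $\R^N\times[0,+\infty)$ with $u(\cdot,0)=u^0$. We call $u$
\begin{itemize}
\item a \emph{distributional solution} if, for a.e.\ $\lambda\in\R$, the sets $\{u\le\lambda\}$ and $\{u\ge\lambda\}$ are superflows for $g$ and $-g$ respectively;
\item a \emph{relaxed solution} if the same holds with relaxed superflows;
\item a \emph{solution via approximation} if it is the locally uniform limit of distributional solutions with initial datum $u^0$ and $\p$-regular mobilities $\psi_n\to\psi$.
\end{itemize}
\end{definition}

The first and third notions are those of \cite[Definitions~2.5 and~5.6]{CMNP}.

\subsection{The comparison principle}

\begin{theorem}\label{th:comp}
Let $E_1,E_2$ be superflows with constant $M$ for bounded forcing terms $g_1,g_2$, and let $g_1+g_2\ge-c$ for some $c\ge0$. Given $\Delta,T>0$, set $\rho(t):=\Delta e^{-(M+1)t}$. If $c<\rho(T)$ and $\dist(E_1(0),E_2(0))\ge\Delta$, then
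\[
\dist(E_1(t),E_2(t))\ge\rho(t)\qquad\text{for all }t\in[0,T].
\]
\end{theorem}

\begin{proof}
Let $d_i,z_i$ be associated with $E_i$, and let $T^*$ be the smaller of the two extinction times. The conclusion says that $d_1+d_2\ge\rho$. It is trivial after $T^*$ and extends to $T^*$ by left continuity, so we consider only times in $[0,T]\cap[0,T^*)$. Put
\[
\gamma:=\rho(T)-c,\qquad \de:=\rho(T)/12,\qquad \Lambda:=2K+L/\de,
\]
where $K>0$ is such that $|g_i|\le K$, and $\Div z_i\le K$ in $\{d_i>\de\}$. Note that $\rho'+M\rho+c\le-\gamma<0$. By iteration, it suffices to assume the conclusion at a time $t_1$ and to prove it at a time $t_2\in(t_1,t_1+\de/\Lambda)$.

\smallskip\noindent\emph{Step 1.} (Truncation) On $[t_1,t_2]$ define
\[
m(t):=5\de+\Lambda(t-t_1),\qquad \tilde d_i:=\max\{d_i,m\},\qquad w:=(\rho-\tilde d_1-\tilde d_2)^+ .
\]
Then $0\le w\le\Delta$ and $w(\cdot,t_1)=0$. Suppose that $x_i\in E_i(t_2)$ and $\pso(x_1-x_2)<\rho(t_2)$. At the midpoint of $x_1$ and $x_2$, each of $d_1$, $d_2$, $m$ is less than $\rho(t_2)/2$, so $w>0$ there. It is thus enough to prove $w(\cdot,t_2)=0$.

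\smallskip\noindent\emph{Step 2.} (Localization in time) For a Lipschitz function $\zeta\ge0$ with compact support in $\R^N$, let
\[
J(t):=\frac12\int\zeta\,w^2(x,t)\,dx+\int_{t_1}^t\!\!\int(\gamma\zeta-C_0|\nabla\zeta|)\,w\,dx\,ds .
\]
Like $w$, the function $J$ is upper semicontinuous and left continuous in $t$. In Step~3 we show that each $t_0\in(t_1,t_2]$ has a left neighborhood on which $J$ is nonincreasing. The minimum of the closed set $\{t\in[t_1,t_2]:J(t)\ge J(t_2)\}$ can then only be $t_1$, so $J(t_2)\le J(t_1)=0$. Choose $\zeta=(e^{-\e|x|}-\theta)^+$ with $\e=\gamma/C_0$, and let $\theta\searrow0$. The double integral tends to zero, and we obtain $w(\cdot,t_2)=0$.

\smallskip\noindent\emph{Step 3.} (Energy inequality) Let $B$ be an open ball containing $\spt\zeta$. By left continuity there is an open interval $I\subset(t_1,t_2)$ with right endpoint $t_0$ such that $|d_i(x,t)-d_i(x,t_0)|<\de$ in $B\times I$. Set
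\[
\chi_i(x):=\min\bigl\{1,\,(d_i(x,t_0)/\de-2)^+\bigr\},\qquad y_i:=\chi_iz_i .
\]
In $B\times I$ we have $d_i>\de$ on the support of $\chi_i$, and $z_i\cdot\nabla\chi_i\le\p(\nabla\chi_i)\le L/\de$. Hence
\begin{equation}\label{divy}
\Div y_i\le K+L/\de\qquad\text{in }B\times I .
\end{equation}
In the open set $U_i:=(B\cap\{d_i(\cdot,t_0)>3\de\})\times I$ we have $y_i=z_i$, and \eqref{super} holds. In the rest of $B\times I$ we have $d_i<4\de<m$. In particular $y_i\in\pa\p(\nabla\tilde d_i)$ a.e.\ in $B\times I$, since $\nabla\tilde d_i=0$ a.e.\ on $\{d_i\le m\}$ and $y_i\in W=\pa\p(0)$.

Let a superscript $r$ denote mollification in $(x,t)$ at scale $r$, and put $p_i:=\max\{d_i^r,m\}$. For $I'\Subset I$ and small $r$, we claim that
\[
\pa_tp_i\ge\Div y_i^r+g_i^r-Mp_i\qquad\text{a.e.\ in }\spt\zeta\times I'.
\]
Where $d_i^r>m\ge5\de$, we have $d_i(x,t_0)>4\de-O(r)$. There the mollifier is supported in $U_i$, and the claim is the mollified form of \eqref{super}. Almost everywhere else $\pa_tp_i=\Lambda$, and the claim follows from \eqref{divy}.

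For $w_r:=(\rho-p_1-p_2)^+$ we deduce
\[
w_r\,\pa_tw_r\le w_r\bigl(\rho'+M\rho+c-\Div(y_1^r+y_2^r)\bigr)\le-\gamma w_r-w_r\Div(y_1^r+y_2^r).
\]
Multiply by $\zeta$, integrate by parts and let $r\to0$. The functions $w_r$, $\nabla w_r$, $y_i^r$ converge boundedly and a.e.\ to $w$, $\nabla w$, $y_i$; for $\nabla w_r$, recall that the gradient of a Lipschitz function vanishes a.e.\ on each of its level sets. Thus, in $\mathcal D'(I)$,
\[
\frac{d}{dt}\,\frac12\int\zeta w^2\,dx\le\int\Bigl[(y_1+y_2)\cdot(\zeta\nabla w+w\nabla\zeta)-\gamma\zeta w\Bigr]dx\le\int(C_0|\nabla\zeta|-\gamma\zeta)\,w\,dx,
\]
because $(y_1+y_2)\cdot\nabla w\le0$ by \eqref{mono}. So $J'\le0$ in $\mathcal D'(I)$. Being left continuous, $J$ is nonincreasing on $I\cup\{t_0\}$.
\end{proof}

\begin{corollary}\label{cor:comp}
Let $E_1,E_2$ be two superflows, or two relaxed superflows, for $g$ and $-g$ respectively. If $\dist(E_1(0),E_2(0))>0$, then $E_1\cap E_2=\emptyset$. Consequently, for each $u^0$ there is at most one distributional solution and at most one relaxed solution.
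\end{corollary}

\begin{proof}
Fix $T>0$ and $\Delta>0$ with $\dist(E_1(0),E_2(0))\ge2\Delta$. For superflows, apply Theorem~\ref{th:comp} with $c=0$. For relaxed superflows, apply it to $E_1^{(a)}$ and $E_2^{(a)}$ with $c=2Ma$, taking $a$ so small that $2La\le\Delta$ and $2Ma<\Delta e^{-(M+1)T}$.

Now let $u,v$ be solutions of the same kind with datum $u^0$, and suppose $u<v$ at some point. For almost all $\lambda<\mu$ between the two values, $\{u\le\lambda\}$ and $\{v\ge\mu\}$ are (relaxed) superflows for $g$ and $-g$ that contain this point. But they start at positive distance, since $u^0$ is uniformly continuous. This contradicts the first part.
\end{proof}

\section{Minimizing movements}\label{sec:mm}

\subsection{The incremental problem}
We use the following existence result, see \cite[Theorem~2]{CaCha} and \cite[Theorem~3.3]{AlChNo}: \emph{for every $h>0$ and every Lipschitz function $f$ on $\R^N$ there are a Lipschitz function $v$ and a field $z\in L^\infty(\R^N;\R^N)$ such that}
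\begin{equation}\label{res}
v-h\Div z=f\quad\text{in }\mathcal D'(\R^N),\qquad z\in\pa\p(\nabla v)\quad\text{a.e.}
\end{equation}

\begin{lemma}\label{lem:res}
Let $v_1,v_2$ be Lipschitz and $z_i\in\pa\p(\nabla v_i)$ a.e. If $v_1-h\Div z_1\le v_2-h\Div z_2$ in $\mathcal D'(\R^N)$, then $v_1\le v_2$.
\end{lemma}

\begin{proof}
Let $\gamma,\e>0$, $w:=(v_1-v_2-\gamma)^+$ and $\zeta:=e^{-\e|x|}$. We may test the inequality with $\zeta w$, which decays exponentially together with its gradient. By \eqref{mono},
\[
\gamma\int\zeta w\,dx\le-h\int(z_1-z_2)\cdot(\zeta\nabla w+w\nabla\zeta)\,dx\le hC_0\e\int\zeta w\,dx .
\]
For small $\e$ this forces $w=0$, and $\gamma$ is arbitrary.
\end{proof}

Thus the function $v$ in \eqref{res} is unique, and we denote it by $R_hf$. The operator $R_h$ is order preserving and odd, and it commutes with translations and with the addition of constants. In particular it does not increase Lipschitz constants, in any norm. We need just one barrier.

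\begin{lemma}\label{lem:barrier}
Let $f$ be Lipschitz and let $S$ be a Wulff shape of radius $r>0$. Then
\[
\min_Sf-\frac{hN}r\le R_hf\le\max_Sf+\frac{hN}r\qquad\text{in }S.
\]
\end{lemma}

\begin{proof}
By symmetry and translation it suffices to prove the upper bound for $S=rW$. Let $\ell$ be a Lipschitz constant of $f$ for $\po$, and set
\[
b(x):=\max_Sf+\ell\,(\po(x)-r)^+,\qquad z(x):=\frac{x}{\max\{r,\po(x)\}} .
\]
Then $f\le b$, and $z\in\pa\p(\nabla b)$ a.e. The field $z$ is Lipschitz, with divergence $N/r$ in $S$ and $(N-1)/\po$ outside. So $(b+hN/r)-h\Div z\ge f$, and Lemma~\ref{lem:res} gives $R_hf\le b+hN/r$.
\end{proof}

\subsection{The ATW scheme}
We use the same form of the scheme as \cite{CMNP}, which goes back to \cite{Ch,CaCha}. Given $h\in(0,1]$ and a closed set $E^0$, define
\begin{equation}\label{scheme}
E^{k+1}:=\{R_h(\sd_{E^k}+hg^k)\le0\},\qquad g^k:=\frac1h\int_{kh}^{(k+1)h}g(\cdot,s)\,ds .
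\end{equation}
The convention $R_h(\pm\infty)=\pm\infty$ makes $\emptyset$ and $\R^N$ stationary. The scheme preserves inclusions.

A \emph{discrete superflow for $g$} is any sequence of sets, closed or not, with
\[
E^{k+1}\subset\{R_h(\sd_{E^k}+hg^k)\le0\}\qquad\text{for all }k\ge0 .
\]
Its \emph{tube} is the set $\{(x,t):x\in E^{[t/h]}\}$, where $[\cdot]$ is the integer part. The sets \eqref{scheme} form a discrete superflow for $g$. Since $R_h$ is odd, their complements form one for $-g$.

Given $u^0$, let $E_{\lambda,h}$ be the tube of the scheme \eqref{scheme} started from $\{u^0\le\lambda\}$. The \emph{level set scheme} is $u_h(x,t):=\inf\{\lambda:(x,t)\in E_{\lambda,h}\}$. It satisfies $u_h(\cdot,0)=u^0$ and
\begin{equation}\label{sandwich}
\{u_h<\lambda\}\subset E_{\lambda,h}\subset\{u_h\le\lambda\}.
\end{equation}

\subsection{Estimates for the thickened sets}
Fix a discrete superflow $(E^k)$ for $g$, and for $a\ge0$ put
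\[
d^k_a:=\dist(\cdot,E^k+aW).
\]
The first estimate bounds the speed at which the thickened sets can advance.

\begin{lemma}\label{lem:speed}
For $a>0$ we have $d_a^k\le d_a^{k+1}+C_ah$, where $C_a:=L+N/a$.
\end{lemma}

\begin{proof}
We may assume $E^k\ne\emptyset,\R^N$. Suppose $d_a^k(x)>C_ah$. On $x+aW$ we have $\sd_{E^k}+hg^k\ge d_a^k(x)-Lh$, so $R_h(\sd_{E^k}+hg^k)>0$ there by Lemma~\ref{lem:barrier}. Hence $x\notin E^{k+1}+aW$. In other words, $d_a^k\le C_ah$ on $E^{k+1}+aW$. Since $d_a^k$ is $1$-Lipschitz, the claim follows.
\end{proof}

Taking $a=1$, for the sets \eqref{scheme} and for their complements, we see that $u_h$ is locally bounded uniformly in $h$:
\begin{equation}\label{bound}
\min_{x+K_t}u^0\le u_h(x,t)\le\max_{x+K_t}u^0,\qquad K_t:=W+(L+N)\,t\,W^\psi .
\end{equation}

The next lemma is the heart of the proof. For $a>0$ it assumes nothing about $\psi$.

\begin{lemma}\label{lem:key}
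Let $a>0$, or let $a=0$ and $\psi$ be $\p$-regular. If $E^k\ne\emptyset,\R^N$, there are a function $v$, which is $(1+Lh)$-Lipschitz for $\pso$, and a field $z\in\pa\p(\nabla v)$ with continuous divergence, such that in $\{d_a^k>0\}$
\begin{align}
|v-d_a^k|&\le(3L+N)\sqrt h,\label{k1}\\
\frac{d_a^{k+1}-d_a^k}h&\ge\Div z+g^k-La-Ld_a^{k+1},\label{k2}\\
\Div z&\le2L+N/r.\label{k3}
\end{align}
Here $r=a$ if $a>0$, and $r=\e_0d_0^k$ if $a=0$.
\end{lemma}

\begin{proof}
Define
\[
D(x):=\min_{x+aW}\sd_{E^k},\qquad v:=R_h(D+hg^k),
\]
and let $z$ be a corresponding field in \eqref{res}. The function $D$ is $1$-Lipschitz for $\pso$, and $D^+=d_a^k$. So $v$ is $(1+Lh)$-Lipschitz, and
\begin{equation}\label{divz}
\Div z=\frac{v-D}h-g^k
\end{equation}
is continuous. As $D+hg^k$ is $2L$-Lipschitz for $\po$, Lemma~\ref{lem:barrier} with $S=x+\sqrt h\,W$ gives \eqref{k1}.

To prove \eqref{k2}, let $f:=\sd_{E^k}+hg^k$. The function $R_hf$ is $(1+Lh)$-Lipschitz, and it is nonpositive on $E^{k+1}$. For every $\xi\in aW$ we have $D+hg^k\le f(\cdot+\xi)+hLa$, and therefore
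\[
v\le(R_hf)(\cdot+\xi)+hLa\le(1+Lh)\dist(\cdot+\xi,E^{k+1})+hLa .
\]
Minimizing in $\xi$ gives $v\le(1+Lh)d_a^{k+1}+hLa$. By \eqref{divz} this is \eqref{k2}.

To prove \eqref{k3}, we claim that each $x$ with $D(x)>0$ lies in a Wulff shape $S$ of radius $r$ on which $D\le D(x)$. If $a>0$, pick $\bar x\in x+aW$ with $D(x)=\sd_{E^k}(\bar x)$, and take $S:=\bar x+aW$. Then $x\in S$. Moreover every $y\in S$ has $\bar x\in y+aW$, so $D(y)\le D(x)$. If $a=0$, let $\bar x$ be a point of $\overline{E^k}$ nearest to $x$. Then $D\le D(x)$ on $\bar x+D(x)W^\psi$. This set has $x$ on its boundary, and $\p$-regularity provides $S$ inside it. In both cases Lemma~\ref{lem:barrier} gives $v(x)\le D(x)+Lh+hN/r$, and \eqref{k3} follows from \eqref{divz}.
\end{proof}

\section{The crystalline flow with a general mobility}\label{sec:flow}

\subsection{Convergence of the ATW scheme}
We let the data vary together with the time step. This costs nothing, and it will give all the stability statements.

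\begin{proposition}\label{prop:limit}
Let $h_n\to0$ and $(\p_n,\psi_n,g_n)\to(\p,\psi,g)$. Let $E_n$ be the tube of a discrete superflow with data $(\p_n,\psi_n,g_n)$ and time step $h_n$, and assume $E_n\Kto E$. Then $E_n(0)\Kto E(0)$, and $E$ is a relaxed superflow for $g$. If $\p_n=\p$ and $\psi_n=\psi$ for all $n$, with $\psi$ $\p$-regular, then $E$ is also a superflow for $g$.
\end{proposition}

\begin{proof}
For $a\ge0$ let $d_a(x,t):=\dist(x,E(t)+aW)$. Define $d_{n,a}$ in the same way from $E_n$, $\p_n$, $\psi_n$, and let $T^*:=\inf\{t:E(t)=\emptyset\}$.

\smallskip\noindent\emph{Step 1.} (Convergence of the distances) Kuratowski convergence gives
\begin{equation}\label{liminf}
d_a(x,t)\le\liminf_nd_{n,a}(x_n,t_n)\qquad\text{whenever }(x_n,t_n)\to(x,t).
\end{equation}
It also gives, for each $(x,t)$, times $t_n\to t$ with $d_{n,a}(x,t_n)\to d_a(x,t)$. Let $a>0$. By Lemma~\ref{lem:speed},
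\begin{equation}\label{speed}
d_{n,a}(x,s)\le d_{n,a}(x,t)+C_a(t-s+h_n)\qquad\text{for }0\le s\le t .
\end{equation}
Using \eqref{speed} at the times $t_n$, we find for $s<t$, and also for $s=t=0$, that
\begin{equation}\label{chain}
d_a(x,s)\le\liminf_nd_{n,a}(x,s)\le\limsup_nd_{n,a}(x,s)\le d_a(x,t)+C_a(t-s).
\end{equation}
So $t\mapsto d_a(x,t)+C_at$ is nondecreasing, with values in $[0,+\infty]$. Being lower semicontinuous, it is left continuous. This proves (a) and (b) of Definition~\ref{def:super} for $E^{(a)}$.

By \eqref{chain}, $d_{n,a}(x,s)\to d_a(x,s)$ for $s=0$ and at each continuity point $s$ of $d_a(x,\cdot)$. Let $x$ range over a countable dense set and use the Lipschitz bound in $x$. It follows that $d_{n,a}(\cdot,t)\to d_a(\cdot,t)$ locally uniformly for all but countably many $t<T^*$. By \eqref{speed} and \eqref{chain}, on each compact subset of $\R^N\times[0,T^*)$ the functions $d_{n,a}$ are uniformly bounded for large $n$. Hence they also converge in $L^1_{loc}$.

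Finally, $d_a\le d_0\le d_a+La$, and likewise for $d_{n,a}$. So properties (a) and (b), the local bounds and the convergence statements all hold for $a=0$ as well. In particular $E_n(0)\Kto E(0)$.

\smallskip\noindent\emph{Step 2.} (The differential inequality) Fix $a>0$, or $a=0$ in the $\p$-regular case, and drop the index $a$. Let $v_n(\cdot,t)$ and $z_n(\cdot,t)$ be given by Lemma~\ref{lem:key} with $k=[t/h_n]$; set them equal to zero if $E_n(t)$ is $\emptyset$ or $\R^N$. Along a subsequence, $z_n\to z$ weakly-$*$ in $L^\infty$, and $z\in W$ a.e.

Let $\Omega:=(\R^N\times(0,T^*))\setminus E^{(a)}$. Take $0\le\zeta\in C_c^\infty(\Omega)$ and $\de>0$ with $d>\de$ on $\spt\zeta$. By \eqref{liminf} and Step~1 we have $\de<d_n<+\infty$ on $\spt\zeta$ for large $n$, so \eqref{k1}--\eqref{k3} hold there. Test \eqref{k2} and \eqref{k3} with $\zeta$, and move the difference quotient and the divergence onto $\zeta$. The time averages of $g_n$ converge weakly-$*$ to $g$, so in the limit
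\[
\pa_td\ge\Div z+g-La-Ld\quad\text{in }\Omega,\qquad\Div z\le K\quad\text{in }\Omega\cap\{d>\de\}.
\]
Here $K:=2L+N/a$ if $a>0$, and $K:=2L+N/(\e_0\de)$ if $a=0$.

\smallskip\noindent\emph{Step 3.} (Identification of $z$) On $\spt\zeta$ we have $\Div z_n\le K$, hence $|\Div z_n|\le2K-\Div z_n$. Therefore
\[
\int\zeta\,|\Div z_n|\,dx\le\int(2K\zeta+z_n\cdot\nabla\zeta)\,dx
\]
is bounded uniformly in $n$ and $t$. For a.e.\ $t$, Step~1 and \eqref{k1} show that $v_n(\cdot,t)\to d(\cdot,t)$ uniformly on $\spt\zeta(\cdot,t)$. It follows that
\[
\int\zeta\,z_n\cdot\nabla(v_n-d)\,dx=-\int(v_n-d)\,(z_n\cdot\nabla\zeta+\zeta\Div z_n)\,dx\longrightarrow0
\]
for a.e.\ $t$. The left side is uniformly bounded, because the gradients are. By lower semicontinuity and dominated convergence,
\[
\iint\zeta\,\p(\nabla d)\le\liminf_n\iint\zeta\,\p_n(\nabla v_n)=\liminf_n\iint\zeta\,z_n\cdot\nabla v_n=\iint\zeta\,z\cdot\nabla d .
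\]
Since $z\in W$, this means that $z\in\pa\p(\nabla d)$ a.e.\ in $\Omega$. The same is true on $E^{(a)}$, where $\nabla d=0$ a.e. Thus $E^{(a)}$ is a superflow for $g-La$ with constant $L$.
\end{proof}

We say that the data $(\p_n,\psi_n,g_n,u_n^0)$ converge to $(\p,\psi,g,u^0)$ if $(\p_n,\psi_n,g_n)\to(\p,\psi,g)$ and $u_n^0\to u^0$ locally uniformly. All initial functions are assumed uniformly continuous.

\begin{proposition}\label{prop:conv}
For each $(\p,\psi,g,u^0)$ there is a continuous function $u=u[\p,\psi,g,u^0]$, with $u(\cdot,0)=u^0$, that has the following property. Whenever $(\p_n,\psi_n,g_n,u_n^0)$ converge to $(\p,\psi,g,u^0)$,
\begin{itemize}
\item[(i)] for any $h_n\to0$, the level set schemes $u_n$ with these data and with time step $h_n$ converge to $u$ locally uniformly in $\R^N\times[0,+\infty)$;
\item[(ii)] $u[\p_n,\psi_n,g_n,u_n^0]\to u$ locally uniformly in $\R^N\times[0,+\infty)$.
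\end{itemize}
\end{proposition}

\begin{proof}
Let $u_n$ and $u_n'$ be two sequences of schemes as in (i), and let $q_n,q_n'\to q$ in $\R^N\times[0,+\infty)$. We claim that
\begin{equation}\label{claim}
\limsup_nu_n'(q_n')\le\liminf_nu_n(q_n).
\end{equation}
Otherwise, passing to a subsequence in each, we have $u_n(q_n)<\lambda<\mu<u_n'(q_n')$ for some fixed $\lambda,\mu$. By \eqref{sandwich}, $q_n$ lies in the tube of level $\lambda$ of the first scheme, and $q_n'$ lies in the complement of the tube of level $\mu$ of the second. Along a further subsequence these sets have Kuratowski limits $E_1$ and $E_2$, and both limits contain $q$. By Proposition~\ref{prop:limit} they are relaxed superflows for $g$ and $-g$, with
\[
E_1(0)\subset\{u^0\le\lambda\},\qquad E_2(0)\subset\{u^0\ge\mu\}.
\]
These two sets are at positive distance, which contradicts Corollary~\ref{cor:comp}.

By \eqref{claim}, the limit $u(q):=\lim_nu_n(q_n)$ exists and does not depend on the sequences chosen. Taking constant data, we see from \eqref{bound} that it is finite, and that $u(\cdot,0)=u^0$. Since $u_n(q_n)\to u(q)$ whenever $q_n\to q$, the function $u$ is continuous and the convergence is locally uniform. This proves (i).

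For (ii), use (i) to choose $h_n\le1/n$ such that $|u_n-u[\p_n,\psi_n,g_n,u_n^0]|\le1/n$ on $B_n(0)\times[0,n]$. Then apply (i) to the sequence $u_n$.
\end{proof}

\subsection{Existence and uniqueness of the level set flow}
We can now prove the main results.

\begin{theorem}\label{th:main}
Let $\p,\psi$ be norms on $\R^N$, let $g$ be an admissible forcing term, and let $u^0$ be uniformly continuous. Set $u:=u[\p,\psi,g,u^0]$.
\begin{itemize}
\item[(i)] {\rm(Existence and uniqueness)} The function $u$ is the unique solution via approximation, and the unique relaxed solution, with initial datum $u^0$. If $\psi$ is $\p$-regular, it is also the unique distributional solution.
\item[(ii)] {\rm(Convergence of the scheme)} As $h\to0$, $u_h\to u$ uniformly in $\R^N\times[0,T]$ for every $T>0$.
\item[(iii)] {\rm(Stability)} If $\psi_n\to\psi$ and $\p_n\to\p$, then the solutions with data $(\p_n,\psi_n,g,u^0)$ converge to $u$ uniformly in $\R^N\times[0,T]$ for every $T>0$.
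\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1.} (Generic levels) Let $\mathcal N$ be the set of values that $u$ takes at its local maxima and minima. Each of these is the maximum or the minimum of $u$ on a member of a countable base of open sets, so $\mathcal N$ is countable. For $\lambda\notin\mathcal N$,
\begin{equation}\label{nofat}
\overline{\{u<\lambda\}}=\{u\le\lambda\},\qquad\Int\{u\le\lambda\}=\{u<\lambda\}.
\end{equation}
By \eqref{sandwich} and Proposition~\ref{prop:conv}(i), every Kuratowski cluster point of $E_{\lambda,h}$ as $h\to0$ is a closed set lying between $\{u<\lambda\}$ and $\{u\le\lambda\}$. The analogous statement holds for the complements. So \eqref{nofat} implies
\begin{equation}\label{flat}
E_{\lambda,h}\Kto\{u\le\lambda\},\qquad(\Int E_{\lambda,h})^c=\overline{(E_{\lambda,h})^c}\Kto\{u\ge\lambda\}.
\end{equation}

\smallskip\noindent\emph{Step 2.} (Proof of (i)) By \eqref{flat} and Proposition~\ref{prop:limit}, $u$ is a relaxed solution, and it is a distributional solution if $\psi$ is $\p$-regular. Uniqueness in both classes is Corollary~\ref{cor:comp}. In particular, for any $\p$-regular mobilities $\psi_n\to\psi$, the distributional solutions are the functions $u[\p,\psi_n,g,u^0]$. By Proposition~\ref{prop:conv}(ii) they converge to $u$. Such sequences exist, for instance $\psi_n=\psi+\p/n$. So $u$ is a solution via approximation, and there is no other.

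\smallskip\noindent\emph{Step 3.} (Proof of (ii) and (iii)) Let $U_n$ denote either $u_{h_n}$, with $h_n\to0$, or $u[\p_n,\psi_n,g,u^0]$. Suppose that $|U_n-u|(x_n,t_n)\ge\e>0$ with $t_n\le T$. Along a subsequence, $g(\cdot+x_n,\cdot)$ converges weakly-$*$ to an admissible $\hat g$, and $u^0(\cdot+x_n)-u^0(x_n)$ converges locally uniformly to a uniformly continuous $\hat u^0$. The scheme and its limit commute with translations of the data and with adding constants to $u^0$. By Proposition~\ref{prop:conv}, both
\[
U_n(\cdot+x_n,\cdot)-u^0(x_n)\qquad\text{and}\qquad u(\cdot+x_n,\cdot)-u^0(x_n)
\]
therefore converge locally uniformly to $u[\p,\psi,\hat g,\hat u^0]$. Evaluating at $(0,t_n)$ gives a contradiction.
\end{proof}

Following \cite{CMNP}, we call $u^0$ \emph{well-prepared at $\lambda$} if two conditions hold. First, every closed set at positive distance from $\{u^0\ge\lambda\}$ lies in $\{u^0<\lambda'\}$ for some $\lambda'<\lambda$. Second, every open set whose complement is at positive distance from $\{u^0\le\lambda\}$ contains $\{u^0\le\lambda'\}$ for some $\lambda'>\lambda$.

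\begin{theorem}[Properties of the level set flow]\label{th:prop}
Fix $\p$, $\psi$ and $g$, and let $u,v$ be the solutions with uniformly continuous initial data $u^0,v^0$.
\begin{itemize}
\item[(i)] {\rm(Non-fattening and uniqueness of flat flows)} All but countably many $\lambda$ satisfy \eqref{nofat}. For each $\lambda$ that does, the ATW scheme started from $\{u^0\le\lambda\}$ converges in the sense of \eqref{flat}.
\item[(ii)] {\rm(Comparison)} If $u^0\le v^0$, then $u\le v$.
\item[(iii)] {\rm(Geometricity)} If $v^0=f\circ u^0$ with $f:\R\to\R$ continuous and nondecreasing, then $v=f\circ u$. If $f$ is strictly increasing, $u$ is the only function with this property.
\item[(iv)] {\rm(Independence of the initial function)} Let $u^0,v^0$ be well-prepared at $\lambda$. If $\{u^0<\lambda\}=\{v^0<\lambda\}$, then $\{u<\lambda\}=\{v<\lambda\}$. If $\{u^0\le\lambda\}=\{v^0\le\lambda\}$, then $\{u\le\lambda\}=\{v\le\lambda\}$.
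\end{itemize}
\end{theorem}

\begin{proof}
Part (i) is Step~1 of the previous proof. Since the scheme preserves inclusions, \eqref{sandwich} gives in the limit
\begin{equation}\label{incl}
\{u^0\le\alpha\}\subset\{v^0\le\beta\}\quad\Longrightarrow\quad\{u<\alpha\}\subset\{v\le\beta\},
\end{equation}
and the same with $u$ and $v$ exchanged. Taking $\alpha=\beta$ in the exchanged form proves (ii).

In (iii), \eqref{incl} gives $\{u<\alpha\}\subset\{v\le f(\alpha)\}$ for all $\alpha$, so $v\le f\circ u$. For $\beta<f(\alpha)$ we have $\{v^0\le\beta\}\subset\{u^0\le\alpha\}$. Hence $\{v<f(\alpha)\}\subset\{u\le\alpha\}$ for all $\alpha$, so $v\ge f\circ u$. The last assertion of (iii) holds because $f$ is then injective.

For the first part of (iv), let $\alpha<\lambda$. The set $\{u^0\le\alpha\}$ is at positive distance from $\{u^0\ge\lambda\}=\{v^0\ge\lambda\}$, so it lies in $\{v^0\le\beta\}$ for some $\beta<\lambda$. By \eqref{incl}, $\{u<\alpha\}\subset\{v<\lambda\}$, and we let $\alpha\nearrow\lambda$. For the second part, let $\beta>\lambda$. The set $\{v^0\ge\beta\}$ is at positive distance from $\{v^0\le\lambda\}=\{u^0\le\lambda\}$, so $\{u^0\le\alpha\}\subset\{v^0<\beta\}$ for some $\alpha>\lambda$. By \eqref{incl}, $\{u\le\lambda\}\subset\{v\le\beta\}$, and we let $\beta\searrow\lambda$. In both cases the opposite inclusion follows by symmetry.
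\end{proof}

\section{Concluding remarks}

\begin{remark}[The role of $\p$-regularity]
This condition enters the estimates only through the case $a=0$ of Lemma~\ref{lem:key}. That case serves to identify $u$ with the solutions defined in \cite{CMNP}. The convergence of the scheme, the uniqueness of flat flows and the stability results use only $a>0$.
\end{remark}

\begin{remark}[Other notions of solution]
The closing remarks of \cite{CMNP} relate the level set flow to the viscosity solutions of Giga and Po\v z\'ar and to the Allen--Cahn approximation. They combine stability with respect to $\p$, which is part of Theorem~\ref{th:main}(iii), with the viscosity theory for smooth norms and with results of other authors. We have not revisited those applications.
\end{remark}

\end{document}
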